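\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the splitting theorem for Weyl groups of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separable elements extend the notion of a separable permutation to all finite Weyl groups.
Confirming a conjecture of Gaetz and Gao in type $B$, Liu and Yu proved that a lower interval $[e,u]_R$
of the right weak order forms a splitting with its generalized quotient exactly when $u$ is separable.
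In this paper, we give a short and self-contained proof of their theorem.
When $u$ is not separable, one explicit signed permutation shows that the multiplication map is not injective.
The same argument covers the symmetric groups, and it needs no pattern avoidance and no enumeration.
\end{abstract}

\section{Introduction}\label{sec:int}

Write $\mathfrak{S}_n$ for the group of permutations of $[n]=\{1,2,\ldots,n\}$.
The separable permutations are those in which neither $2413$ nor $3142$ occurs as a pattern.
They appear in the work of Avis and Newborn \cite{AN81} on sorting and of Bose, Buss, and Lubiw \cite{BBL98} on pattern matching,
and Wei \cite{We12} found that they give rise to product decompositions of $\mathfrak{S}_n$.
In 2020, Gaetz and Gao \cite{GG20aam} defined separable elements in every finite Weyl group $W$.

The decompositions in question involve the \emph{generalized quotients} of Bj\"orner and Wachs \cite{BW88}, which are the sets
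\[
W/U=\{w\in W\mid \ell(wv)=\ell(w)+\ell(v)\ \text{for all}\ v\in U\},\qquad U\subseteq W.
\]
Two subsets $X$ and $Y$ form a \emph{splitting} $(X,Y)$ of $W$ when multiplication $X\times Y\rightarrow W$ is a bijection under which lengths add.
Gaetz and Gao \cite{GG20am} obtained a splitting from each separable element, showed that $\mathfrak{S}_n$ has no others, and proposed the following.

\begin{conjecture}[\cite{GG20am}, Conjecture 2]\label{conj}
For an element $u$ of a finite Weyl group $W$ and $U=[e,u]_R$, the pair $(W/U,U)$ is a splitting precisely when $u$ is separable.
\end{conjecture}

Liu and Yu \cite{LY23} settled the case of type $B$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[\cite{LY23}, Theorem 1.2]\label{main}
Suppose that $W$ is a Weyl group of type $B$, that $u\in W$, and that $U=[e,u]_R$.
Then $u$ is separable if and only if $(W/U,U)$ is a splitting of $W$.
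\end{theorem}

The proof in \cite{LY23} starts from the characterization of separability by root system patterns \cite{GG20aam}
and from the classification of the splittings of $\mathfrak{S}_n$ \cite{GG20am}.
It classifies the minimal non-separable signed permutations, and then shows by two bijective counts that the relevant intervals are not rank-symmetric.
In the one remaining case, it exhibits an element $g\neq e$ common to $U$ and $W/U$, which has the two factorizations $g\cdot e=e\cdot g$.
Recently, Gaetz and Gao \cite{GG26} proved Conjecture \ref{conj} in full.
They show that such a common element, which they call a \emph{witness}, exists whenever the pair is not a splitting \cite[Theorem 5.1]{GG26},
and they construct witnesses in types $D$ and $E$. For types $A$ and $B$ they quote \cite{GG20am} and \cite{LY23}.

We take the idea of looking for a witness from these two papers, but we use none of their theorems.
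Our contribution is Lemma \ref{key}, which reads a witness directly off the one-line notation, in types $A$ and $B$ at once.
It replaces the pattern classifications, the rank counts, and the appeal to the theorem for $\mathfrak{S}_n$.
Only textbook facts on Weyl groups are assumed.

Section \ref{sec:pre} recalls these facts and defines separable elements and witnesses.
In Section \ref{sec:sep}, we show that every non-separable signed permutation has a witness.
Theorem \ref{main} is deduced in Section \ref{sec:split}.

\section{Preliminaries}\label{sec:pre}

The material in Subsection \ref{subsec:weyl} can be found in \cite{BB05,Hum90}.
We write $[m,n]=\{k\in\mathbb{Z}\mid m\leq k\leq n\}$, and we denote $-k$ by $\underline{k}$ in one-line notation.

\subsection{Root systems and Weyl groups}\label{subsec:weyl}

Let $W$ be the Weyl group of a root system $\Phi$ with simple roots $\Delta$ and positive roots $\Phi^+$.
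Denote its length function by $\ell$ and its longest element by $w_0$.
An element $w$ is determined by its \emph{inversion set} $I(w)=\{\beta\in\Phi^+\mid w\beta\notin\Phi^+\}$, and
\[
I(w_0w)=\Phi^+\setminus I(w).
\]
If $w=vy$ with $\ell(w)=\ell(v)+\ell(y)$, we write $v\leq_R w$ and $y\leq_L w$. These are the right and left \emph{weak orders}.
The relation $y\leq_L w$ is equivalent to $I(y)\subseteq I(w)$. We set $\Lambda_w=[e,w]_L$.

For $J\subseteq\Delta$, let $\Phi_J$ be the set of roots in the span of $J$, let $W_J$ be its Weyl group, with longest element $w_0(J)$,
and let $W^J$ be the set of shortest representatives of the cosets $wW_J$.
Each $w\in W$ factors uniquely as $w=w^Jw_J$ with $w^J\in W^J$ and $w_J\in W_J$, and
\begin{equation}\label{eq:restrict}
I(w_J)=I(w)\cap\Phi_J.
\end{equation}
An element of $W_J$ has the same inversion set in $\Phi_J$ as in $\Phi$.
It follows that $(w_0w)_J=w_0(J)w_J$, and that $w\in W_J$ if and only if $I(w)\subseteq\Phi_J$.

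\subsection{Separable elements and witnesses}

\begin{defn}[\cite{GG20aam}]\label{def:sep}
An element $u\in W$ is \emph{separable} in each of the following cases, and in no other:
\begin{itemize}
\item[(S1)] $\Phi$ has type $A_1$;
\item[(S2)] $\Phi$ is reducible, and $u_J$ is separable in $W_J$ for each irreducible component $\Phi_J$;
\item[(S3)] $\Phi$ is irreducible, and for some $\alpha\in\Delta$ and $J=\Delta\setminus\{\alpha\}$, the element $u_J$ is separable in $W_J$
and $I(u)$ contains either none or all of the positive roots that involve $\alpha$.
\end{itemize}
\end{defn}

The positive roots involving $\alpha$ are those outside $\Phi_J$.
So the last condition in (S3) says that $u\in W_J$ or $w_0u\in W_J$.

\begin{defn}[cf.\ \cite{GG26}, Section 5]\label{def:wit}
A \emph{witness} for $u\in W$ is an element $g\neq e$ of $W$ such that
\[
I(g^{-1})\subseteq I(u)\quad\text{and}\quad I(g)\cap I(u)=\emptyset,
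\]
or equivalently, such that $g^{-1}\in\Lambda_u$ and $g\in\Lambda_{w_0u}$.
\end{defn}

\begin{lemma}\label{inherit}
If $u$ has no witness, then $w_0u$ has none, and $u_J$ has none in $W_J$ for any $J\subseteq\Delta$.
\end{lemma}
\begin{proof}
The inverse of a witness for $w_0u$ is a witness for $u$.
By Eq.\,\eqref{eq:restrict}, a witness for $u_J$ in $W_J$ is also a witness for $u$.
\end{proof}

\section{Separable elements in Weyl groups of type $B$}\label{sec:sep}

Parabolic subgroups in type $B$ have factors of type $A$, so we treat the two types together.
In this section, $W$ is one of the following groups of permutations of a set $D$ of integers:
\begin{itemize}
\item the group $\mathfrak{S}_n$ with $n\geq2$, where $D=[n]$ and the simple roots are $\alpha_i=e_{i+1}-e_i$ for $i\in[n-1]$;
\item the group $\mathfrak{B}_n$ with $n\geq1$, where $D=[-n,n]\setminus\{0\}$, the permutations satisfy $w(-k)=-w(k)$,
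and there is one more simple root $\alpha_0=e_1$.
\end{itemize}
We write $w_k=w(k)$ for $k\in D$, and $w=w_1w_2\cdots w_n$. The element $w_0$ reverses the order of $D$.

Call a pair $(k,l)$ of elements of $D$ an \emph{inversion} of $w$ if $k<l$ and $w_k>w_l$.
With $e_{-k}=-e_k$, a pair $k<l$ is an inversion exactly when the positive root proportional to $e_l-e_k$ lies in $I(w)$.
In $\mathfrak{B}_n$, the pair $(k,l)$ and its \emph{mirror} $(-l,-k)$ give the same root.

Let $J_i=\Delta\setminus\{\alpha_i\}$. The subgroup $W_{J_i}$ is the stabilizer of the set $[i+1,n]$. Hence $w\in W_{J_i}$ if and only if
\[
w_l>\max\{0,|w_1|,\ldots,|w_i|\}\quad\text{for all}\ l\in[i+1,n],
\]
and in this case we call $i$ a \emph{cut} of $w$.
For $J=J_{n-1}$, the subgroup $W_J$ is $\mathfrak{S}_{n-1}$ or $\mathfrak{B}_{n-1}$,
and $w_J$ has the same signs and the same relative order of absolute values as $w_1\cdots w_{n-1}$.

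The next lemma is the main step.
For $\mathfrak{S}_n$, the indices $a<p<q<n$ in its proof carry the pattern $3142$,
and their choice refines the familiar argument that a permutation avoiding $2413$ and $3142$ is a direct or skew sum (cf.\ \cite{BBL98}).

\begin{lemma}\label{key}
If $u\in W$ has no witness, then $u$ or $w_0u$ has a cut.
\end{lemma}
\begin{proof}
We use induction on $n$. In rank one, either $u$ or $w_0u$ is the identity, which has a cut.
In higher rank, Lemma \ref{inherit} lets us apply the inductive hypothesis to $u_{J_{n-1}}$, and also lets us exchange $u$ with $w_0u$.
So we may assume that, for some $m\in[0,n-2]$ with $\alpha_m\in\Delta$,
\begin{equation}\label{eq:m}
u_l>\max\{0,|u_1|,\ldots,|u_m|\}\quad\text{for}\ m<l<n.
\end{equation}
Suppose that neither $u$ nor $w_0u$ has a cut. We construct a witness for $u$ in two steps. The indices $a,p,q,k$ below range over $D$.

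\medskip
{\bf Step 1: three indices.}
Since $n-1$ is not a cut of $w_0u$, the entry $u_n$ is not the least element of $D$.
Let $p$ be the largest index with $u_p<u_n$, so that
\begin{equation}\label{eq:p}
u_p<u_n,\qquad\text{and}\qquad u_n<u_k\quad\text{for}\ p<k<n.
\end{equation}
We choose $a$ and $q$ with $a<p<q<n$ such that
\begin{equation}\label{eq:aq}
u_n<u_a<u_q,\qquad\text{and}\qquad u_k<u_a\quad\text{for}\ a<k<q.
\end{equation}

\emph{Case $p>0$.} We have $p\leq m$, for otherwise $u_n>u_p$ and Eq.\,\eqref{eq:m} would make $m$ a cut of $u$.
Some index $a$ with $|a|\leq p$ has $u_a>u_n$, for otherwise Eq.\,\eqref{eq:p} would make $p$ a cut of $u$.
Take the largest such $a$. Then $a<p$, and $u_k<u_n<u_a$ for $a<k\leq p$.
Since $|a|\leq m$, Eq.\,\eqref{eq:m} gives $u_{m+1}>u_a$.
So there is a least $q>a$ with $u_q>u_a$, and it satisfies $p<q\leq m+1<n$. Thus Eq.\,\eqref{eq:aq} holds.

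\emph{Case $p<0$.} Here $W=\mathfrak{B}_n$, and $u_n$ is the least of $u_1,\ldots,u_n$. As $0$ is not a cut of $u$, we have $u_n<0$.
Put $a=-n$ and $q=-p$. Then $u_p<u_n<u_a$, so $p\neq a$ and hence $a<p<q<n$.
The other inequalities in Eq.\,\eqref{eq:aq} are obtained by negating those in Eq.\,\eqref{eq:p}.

\medskip
{\bf Step 2: the witness.}
Let $g$ be the element of $W$ that has $g_p=n$ and $g_q=a$ and is increasing on $D\setminus\{\pm p,\pm q\}$. In one-line notation,
\begin{equation}\label{eq:g}
g=\begin{cases}
1\cdots(|a|-1)\ \,(|a|+1)\cdots p\ \ \boldsymbol{n}\ \ (p+1)\cdots(q-1)\ \ \boldsymbol{a}\ \ q\cdots(n-1),&\text{if}\ p>0,\\[2pt]
1\cdots(q-1)\ \ \underline{\boldsymbol{n}}\ \ q\cdots(n-1),&\text{if}\ p<0,
\end{cases}
\end{equation}
where dots denote increasing runs of consecutive integers, possibly empty. Clearly $g\neq e$.

We first check that $I(g^{-1})\subseteq I(u)$.
An inversion of $g^{-1}$ is a pair of values that are out of order in the word $(g_k)_{k\in D}$.
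After passing to the mirror if necessary, one of the two values is $n$ or $a$.
In both cases of Eq.\,\eqref{eq:g}, the value $n$ is followed in this word by the elements of $D$ strictly between $p$ and $q$,
then by $a$, and then by $q,\ldots,n-1$.
So the pair is $(a,n)$, or $(k,n)$ with $p<k<n$, or $(a,k)$ with $a<k<q$.
Each of these is an inversion of $u$ by Eqs.\,\eqref{eq:p} and \eqref{eq:aq}.

Next we check that $I(g)\cap I(u)=\emptyset$.
Up to mirrors, an inversion of $g$ has $p$ or $q$ as one of its indices.
If it has $p$, then it is $(p,k)$ for some $k>p$, because $g_p=n$. Here $u_p<u_k$ by Eq.\,\eqref{eq:p}.
This settles the case $p<0$, in which $q=-p$.
Now let $p>0$, and take an inversion of $g$ with index $q$.
The entries after $g_q=a$ exceed $a$, so it is $(k,q)$ for some $k<q$ with $g_k>a$.
By Eq.\,\eqref{eq:g}, every $k<a$ has $g_k<a$, except for $k=-q$ when $a<0$. This leaves two possibilities.
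\begin{itemize}
\item If $a\leq k<q$, then $u_k\leq u_a<u_q$ by Eq.\,\eqref{eq:aq}.
\item If $a<0$ and $k=-q$, then $a<-a<q$, so Eq.\,\eqref{eq:aq} gives $-u_a<u_a<u_q$. Hence $u_q>0$ and $u_k<u_q$.
\end{itemize}
Thus no inversion of $g$ is an inversion of $u$. So $g$ is a witness for $u$, a contradiction.
\end{proof}

\begin{exmp}
The construction gives the following witnesses.
\[
\begin{array}{c|c|c|c|c}
u&m&(a,p,q)&g&g^{-1}\\ \hline
3142&2&(1,2,3)&2413&3142\\
\underline{2}3\underline{1}&1&(-1,1,2)&3\underline{1}2&\underline{2}31\\
2351\underline{4}&0&(-5,-3,3)&12\underline{5}34&1245\underline{3}
\end{array}
\]
The last element $u$ is the one that illustrates the first rank count in \cite[Figure 1]{LY23}.
For $p=-(n-1)$ we get $g=12\cdots(n-2)\,\underline{n}\,(n-1)$, which is, up to inversion, the common element found in \cite{LY23}.
\end{exmp}

\begin{coro}\label{cor}
Let $W$ be a Weyl group whose irreducible components have type $A$ or $B$. If $u\in W$ has no witness, then $u$ is separable.
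\end{coro}
\begin{proof}
We use induction on the rank, the case of rank one being (S1).
For $\emptyset\neq J\subsetneq\Delta$, the components of $W_J$ again have type $A$ or $B$,
so $u_J$ is separable by Lemma \ref{inherit} and the inductive hypothesis.
If $W$ is reducible, then (S2) holds.
If $W$ is irreducible, then Lemma \ref{key} gives an $i$ with $u\in W_{J_i}$ or $w_0u\in W_{J_i}$, so (S3) holds.
\end{proof}

\section{Splittings in Weyl groups of type $B$}\label{sec:split}

The two lemmas of this section hold in any finite Weyl group $W$.
They go back to Wei \cite{We12} for $\mathfrak{S}_n$ and to Gaetz and Gao \cite[Theorem 3 and its proof]{GG20am} in general.
We prove them to keep the paper self-contained. For $u\in W$, define
\[
\mu_u:\Lambda_{w_0u}\times\Lambda_u\rightarrow W,\quad (x,y)\mapsto xy^{-1}.
\]

\begin{lemma}\label{translate}
Let $U=[e,u]_R$. Then $(W/U,U)$ is a splitting of $W$ if and only if $\mu_u$ is bijective.
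\end{lemma}
\begin{proof}
By the definition of the weak orders, $U=\{uy^{-1}\mid y\in\Lambda_u\}$.
If $\ell(wu)=\ell(w)+\ell(u)$, then $\ell(wv)=\ell(w)+\ell(v)$ for all $v\leq_R u$.
So $w\in W/U$ if and only if $u\leq_L wu$, that is, $w_0wu\leq_L w_0u$. Hence $W/U=\{w_0xu^{-1}\mid x\in\Lambda_{w_0u}\}$.
Lengths add on $W/U\times U$ by definition, and $(w_0xu^{-1})(uy^{-1})=w_0\,\mu_u(x,y)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{easy}
If $u$ is separable, then $\mu_u$ is bijective.
\end{lemma}
\begin{proof}
We use induction on the rank. In rank one, one of $\Lambda_u$ and $\Lambda_{w_0u}$ is $W$ and the other is $\{e\}$.
In case (S2), $\mu_u$ is the direct product of the corresponding maps for the components.

In case (S3), let $J$ be as in Definition \ref{def:sep}. The map $\mu_{u_J}$, formed in $W_J$, is bijective by induction.
Since $\mu_{w_0u}(y,x)=\mu_u(x,y)^{-1}$, replacing $u$ by $w_0u$ does not affect whether $\mu_u$ is bijective.
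The same is true in $W_J$, where $u_J$ is replaced by $w_0(J)u_J$. So we may assume that $u\in W_J$.
Then $\Lambda_u\subseteq W_J$. By Eq.\,\eqref{eq:restrict}, we have $I(x)\cap I(u)=I(x_J)\cap I(u)$ for all $x\in W$.
Thus $x\in\Lambda_{w_0u}$ if and only if $x_J\in\Lambda_{w_0(J)u}$, with no condition on $x^J$, and
\[
\mu_u(x,y)=x^J\cdot\mu_{u_J}(x_J,y).
\]
As multiplication $W^J\times W_J\rightarrow W$ is bijective, so is $\mu_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $u$ is separable, then $(W/U,U)$ is a splitting by Lemmas \ref{translate} and \ref{easy}.
If $u$ is not separable, then it has a witness $g$ by Corollary \ref{cor}.
The distinct pairs $(g,e)$ and $(e,g^{-1})$ lie in $\Lambda_{w_0u}\times\Lambda_u$, and $\mu_u$ sends both to $g$.
By Lemma \ref{translate}, $(W/U,U)$ is not a splitting.
\end{proof}

The proof applies without change to $\mathfrak{S}_n$, so it also gives Conjecture \ref{conj} in type $A$.
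It does use the assumption that $U$ is an interval, and so it does not recover the classification of all splittings of $\mathfrak{S}_n$ in \cite[Theorem 4]{GG20am}.
It would be interesting to have a construction of witnesses, as direct as Eq.\,\eqref{eq:g}, that works in all types at once.

\end{document}
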